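\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{exact}}
\newtheorem*{thmC}{Theorem \ref{dich}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cell}{cell}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\wh}{\widehat}

\title{Characterization of NIP theories by\\ binary Ramsey indiscernibles}
\author{Claude}
\date{Autonomous unpublished manuscript}

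\begin{document}
\maketitle

\begin{abstract}
Scow proved that a theory has NIP if and only if its indiscernibles indexed by the random ordered graph are indiscernible sequences. We determine all index structures, in a finite binary language and with the modeling property, for which this equivalence holds. Taking the index structure to be homogeneous, they are the primitive ones that define no second linear order and have more than one type of increasing pair. For every primitive index structure of this kind we find the exact reduct to which NIP theories collapse its indiscernibles. Without primitivity, we show that the dividing line defined by collapse is always stability or NIP. The proofs use a structure theorem for binary homogeneous Ramsey structures, which settles the Ramsey cases of a question of Simon and of a conjecture of Walsberg.
\end{abstract}

\section{Introduction}

Shelah \cite{Sh} characterized stable theories by the collapse of indiscernible sequences to indiscernible sets. Scow \cite[Theorem 5.11]{Sc} found the analogue for NIP: if $I$ is an ordered graph that embeds every finite ordered graph, then $T$ has NIP exactly when all $I$-indexed indiscernibles in models of $T$ are indiscernible sequences. She also showed that an ordered index structure has the modeling property precisely when its age is a Ramsey class. This suggests asking which of these index structures can replace the ordered graphs in her theorem. We answer this question for all finite binary languages.

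Call $I$ a \emph{binary Ramsey structure} if it is countably infinite, linearly ordered by $<$, homogeneous in a finite relational language of arity at most $2$, and its age is a Ramsey class. Every infinite ordered index structure in such a language that has the modeling property can be replaced by a binary Ramsey structure with the same age (Section \ref{s:ind}). The main result is proved in Section \ref{s:nip}.

\begin{thmA}
For a binary Ramsey structure $I$, the following are equivalent.
\begin{enumerate}
\item A theory $T$ has NIP if and only if every $I$-indexed indiscernible in a model of $T$ is an indiscernible sequence.
\item $I$ is primitive, its only $\emptyset$-definable linear orders are $<$ and $>$, and its increasing pairs realize more than one type.
\end{enumerate}
\end{thmA}

Condition (2) can be read off from the substructures with at most three elements. For Ramsey classes of ordered graphs, it replaces the hypothesis that all finite ordered graphs occur by a necessary and sufficient condition on three-vertex graphs (Corollary \ref{graphs}).

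When $I$ defines further orders, we can still say what an NIP theory sees. A relation $F\subseteq I^2$ is \emph{Ferrers} if the sets $F(x,\cdot)$ are linearly ordered by inclusion. Let $I_F$ be the set $I$ equipped with all its $\emptyset$-definable Ferrers relations.

\begin{thmB}
Let $I$ be a primitive binary Ramsey structure. In an NIP theory, every $I$-indexed indiscernible is $I_F$-indiscernible, and no further collapse is forced in any unstable theory. If $I$ has the independence property, this collapse characterizes NIP.
\end{thmB}

Finally, say that $T$ \emph{collapses} $I$ if each $I$-indexed indiscernible in a model of $T$ assigns the same type to two tuples of indices of different quantifier-free types. For this notion, the dividing lines of Shelah and Scow are the only two that occur.

\begin{thmC}
Let $I$ be any binary Ramsey structure. If $I$ has NIP, the theories that collapse $I$ are the stable theories. Otherwise they are the NIP theories.
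\end{thmC}

Walsberg \cite[Introduction]{Wa} conjectures that every infinite structure with quantifier elimination in a finite binary relational language is trace equivalent to a pure set, to $(\Q,<)$, or to the random graph. Theorem \ref{dich} gives this for Ramsey structures.

Since \cite{Sc}, collapse theorems have been proved for several particular index structures. These include ordered hypergraphs \cite{CPT}, multi-orders and function spaces \cite{GHS}, and an index structure with an equivalence relation that again characterizes NIP \cite{Sc2}. For a general Ramsey structure $I$, it is known that $T$ collapses $I$ if and only if $T$ does not code $I$ \cite{GH,MPT,Wa}. Those results do not identify the resulting class of theories or the reduct that survives.

Scow's proof changes one edge at a time and then duplicates its endpoints freely. A general Ramsey class does not come with either operation, so we first describe the index structure itself. We show that a binary Ramsey structure is coordinatized by types of rank one, that every definable linear order on such a type extends to one without extra parameters, and that a primitive one has rank one (Theorems \ref{coord} and \ref{axes}, Lemma \ref{basic}). The last statement answers Question 7.2 of Simon \cite{Si} for Ramsey structures. Koponen \cite{Ko} had proved it for simple structures.

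The closest earlier work on this side is that of Simon \cite{Si} and Onshuus and Simon \cite{OS}, who classify or coordinatize NIP structures of finite rank. We take from them the plan of studying cuts and intertwinings and of gluing local orders. Lemmas \ref{triv} and \ref{rigid} and Theorem \ref{axes} are versions of results in \cite[Sections 3 and 6]{Si}, with proofs adapted to our setting. The idea of obtaining an order from a maximal number of independent cuts, used in Proposition \ref{key}, comes from \cite{Si2}. The new difficulty is that our index structures usually have the independence property, so only individual relations on them are NIP.

\subsection{Conventions}

Theories are complete. A structure is \emph{primitive} if its only $\emptyset$-definable equivalence relations are equality and the universal relation. A relation $\varphi(x;y)$ is \emph{NIP} if the family of sets $\varphi(\cdot\,;b)$ has finite VC-dimension. We write $a\equiv_A a'$ for equality of types over $A$.

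Section \ref{s:ind} concerns generalized indiscernibles and Section \ref{s:ram} collects consequences of the Ramsey property. Sections \ref{s:lines} and \ref{s:cells} develop the structure theory. Section \ref{s:nip} proves the three theorems and discusses their limits.

\section{Generalized indiscernibles}\label{s:ind}

\begin{dfn}
A family $(a_i:i\in I)$ of distinct finite tuples of one length is an \emph{$I$-indexed indiscernible}, or is \emph{$I$-indiscernible}, if the type of $(a_{i_1},\dots,a_{i_n})$ depends only on the quantifier-free type of $(i_1,\dots,i_n)$ in $I$. It \emph{traces} a relation $R\subseteq I^n$ if some formula $\theta$ satisfies $R(\bar\imath)\Leftrightarrow\theta(a_{\bar\imath})$ for all $\bar\imath$.
\end{dfn}

The \emph{modeling property} says that for any family $(b_i:i\in I)$ there is an $I$-indexed indiscernible $(a_i:i\in I)$, in a model of the same theory, with the following property: any formula true of $a_{\bar\imath}$ is true of $b_{\bar\jmath}$ for some $\bar\jmath$ with the quantifier-free type of $\bar\imath$.

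For ordered structures in a finite relational language, this property is equivalent to the age being a Ramsey class \cite[Section 4]{Sc}. A Ramsey age of ordered structures has the amalgamation property \cite{Ne}, so it has a Fra\"{\i}ss\'e limit. Indiscernibles can be transferred between index structures of the same age without changing the types they assign \cite[Section 2.2]{Sc}. So nothing is lost by working with the limit. \emph{From now on $I$ is a binary Ramsey structure.}

\begin{lem}\label{trace}
If $T$ has the independence property, some $I$-indexed indiscernible in a model of $T$ traces every $\emptyset$-definable binary relation on $I$. If $T$ is unstable, some $I$-indexed indiscernible in a model of $T$ traces every $\emptyset$-definable Ferrers relation on $I$.
\end{lem}

\begin{proof}
There are finitely many relations to trace, and $<$ is one of them. A formula $\varphi(x;y)$ with the independence property realizes every finite bipartite relation, and a formula with the order property realizes every finite Ferrers relation. By compactness, for each relevant $R$ there are tuples $b_i^R,c_i^R$ with $\varphi(b_i^R;c_j^R)\Leftrightarrow R(i,j)$. For each $i$, concatenate these tuples over all $R$, and apply the modeling property.
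\end{proof}

\section{Ramsey classes}\label{s:ram}

Let $G=\operatorname{Aut}(I)$. We work in $I^{\mathrm{eq}}$. Letters $a,b,x,y,A,B,C,\dots$ denote imaginaries, and a finite tuple of imaginaries is again an imaginary. We write $G_A$ for the stabilizer of $A$, and $A\subseteq B$ for $A\in\dcl(B)$.

As $I$ is $\omega$-categorical, the $A$-definable subsets of a sort are its $G_A$-invariant subsets, and there are finitely many of them. We identify a type over $A$ with the corresponding $G_A$-orbit. Every open subgroup of $G$ is the stabilizer of an imaginary, so we may treat any object with an open stabilizer as an imaginary.

\begin{fact}[\cite{KPT,BPT}]\label{ea}
The group $G$ and all its open subgroups are extremely amenable: each of their continuous actions on a nonempty compact Hausdorff space has a fixed point.
\end{fact}

Applying this to finite sets, to spaces of linear orders and to spaces of types gives the following.
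\begin{itemize}
\item[(E1)] A finite $G_A$-orbit is a single point. So algebraic and definable closure coincide.
\item[(E2)] A countable set on which $G_A$ acts with open stabilizers has a $G_A$-invariant linear order.
\item[(E3)] Every type over $A$ of a real tuple extends to a $G_A$-invariant complete type over $I$.
\end{itemize}

The next lemma extends binarity to imaginaries. We will often use it in the form: if $a\equiv_b a'$ and $a\equiv_c a'$, then $a\equiv_{bc}a'$.

\begin{lem}\label{bin}
The type of a tuple $(a_1,\dots,a_n)$ of imaginaries is determined by the types of the pairs $(a_i,a_j)$.
\end{lem}

\begin{proof}
Each imaginary $a$ is the image of a real tuple under a $\emptyset$-definable map $\pi$, which we choose to depend only on $\tp(a)$. By (E3) there is a $G_a$-invariant type $\mathfrak p_a$ over $I$ that implies $\pi(\bar x)=a$. We can choose these types so that $\mathfrak p_{ga}=g\mathfrak p_a$ for $g\in G$.

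Successively let $\bar e_i$ realize $\mathfrak p_{a_i}$ over $a_1\dots a_n\bar e_1\dots\bar e_{i-1}$. For $i<j$, invariance shows that $\tp(a_ia_j)$ determines $\tp(\bar e_ia_j)$, which in turn determines $\tp(\bar e_i\bar e_j)$. By quantifier elimination in a binary language, these types determine $\tp(\bar e_1\dots\bar e_n)$, and hence $\tp(a_1\dots a_n)$.
\end{proof}

We use the rank of \cite[Section 2.4]{Si}, also known as thorn-rank. It is finite in every binary homogeneous structure \cite[Lemma 7.1]{Si}. In view of (E1), its basic properties read as follows. The last one is immediate from the definition.

\begin{fact}[\cite{Si}]\label{rank}
\leavevmode
\begin{enumerate}
\item $\rk(a/A)$ is a natural number that does not increase as $A$ grows. It is $0$ if and only if $a\in\dcl(A)$.
\item $\rk(ab/A)=\rk(a/Ab)+\rk(b/A)$.
\item If $A\subseteq B$, there is $a'\equiv_A a$ with $\rk(a'/B)=\rk(a/A)$.
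\item If $\rk(a/A)=n+1$, there are $C\supseteq A$ and $e\in\dcl(Ca)\setminus\dcl(C)$ with $\rk(a/Ce)\ge n$.
\end{enumerate}
\end{fact}

Write $a\ind_C b$ if $\rk(a/Cb)=\rk(a/C)$. By (2), this relation is symmetric and transitive, and it implies $\dcl(Ca)\cap\dcl(Cb)=\dcl(C)$. Also by (2) we have \emph{exchange}: if $\rk(b/A)\le1$ and $e\in\dcl(Ab)\setminus\dcl(A)$, then $b\in\dcl(Ae)$.

\section{Lines in a binary Ramsey structure}\label{s:lines}

\subsection{Cuts}

\begin{dfn}
A \emph{$C$-line} is a type $L$ over $C$ of rank one, together with a $C$-definable linear order on it. A \emph{line} is a $C$-line for some $C$.
\end{dfn}

By (E2), every type of rank one can be made into a line. Since $G_C$ is transitive on $L$, there are no endpoints. The order is dense, since otherwise iterating the successor function would put infinitely many points of $L$ in $\dcl(Cv)$, for $v\in L$. So the Dedekind completion $\wh L$ is isomorphic to $\R$. We call its points, including those of $L$, \emph{cuts}.

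For $A\supseteq C$, a cut is \emph{$A$-definable} if $G_A$ fixes it. There are finitely many $A$-definable cuts. They divide $\wh L$ into open intervals, the \emph{$A$-gaps}. By transitivity, \emph{a $C$-line has no $C$-definable cut}.

\begin{lem}\label{gaps}
Let $L$ be a $C$-line and $A\supseteq C$. Every $G_A$-invariant open subset of $\wh L$ is a finite union of intervals whose endpoints are $A$-definable or infinite. The $G_A$-orbit of a cut that is not $A$-definable is a dense subset of its $A$-gap.
\end{lem}

\begin{proof}
Let $J$ be a component of the open set. For every $v\in J\cap L$, the group $G_{Av}$ preserves $J$, so $J\in\dcl(Av)$. We can choose $v\notin\dcl(AJ)$, and then exchange gives $J\in\dcl(A)$. This proves the first statement. For the second, apply it to the complement of the closure of the orbit.
\end{proof}

\begin{lem}\label{triv}
Let $L$ be a $C$-line and suppose $\rk(b/C)\le1$. A cut that is definable over $Cab$ is definable over $Ca$ or over $Cb$.
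\end{lem}

\begin{proof}
We work over $C$ and omit it from the notation. Suppose the cut $t=t(a,b)$ is definable over neither $a$ nor $b$. Then $b\notin\dcl(a)$, and $b\in\dcl(at)$ by exchange. Let $N$ bound the number of $bb'$-definable cuts, for all $b'\equiv b$.

Take realizations $a_0,\dots,a_N$ of $\tp(a/b)$ that are independent over $b$, and put $t_i=t(a_i,b)$. The $t_i$ are distinct, because $t\notin\dcl(b)$. Since $a_i\ind b$ for each $i$, transitivity gives $b\notin\dcl(\bar a)$.

Choose pairwise disjoint intervals $[v_i,v_i']$ with $v_i<t_i<v_i'$ and endpoints in $L$. Choose each endpoint outside the definable closure of $\bar a$, $b$ and the previous endpoints. By exchange, $b$ is not definable over $\bar a$ and the endpoints. Let $b'\ne b$ have the same type as $b$ over them.

Some $[v_i,v_i']$ contains no $bb'$-definable cut. The cut $t_i'=t(a_i,b')$ lies in this interval, and $t_i'\neq t_i$ because $b\in\dcl(a_it_i)$. By Lemma \ref{gaps} there is $v\equiv_{bb'}v_i$ strictly between $t_i$ and $t_i'$. From $b\equiv_{v_i}b'$ we get $b\equiv_v b'$. Also $b\equiv_{a_i}b'$, so $b\equiv_{a_iv}b'$ by Lemma \ref{bin}. But $v$ lies below exactly one of $t(a_i,b)$ and $t(a_i,b')$, a contradiction.
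\end{proof}

\subsection{Germs}

\begin{dfn}
An \emph{intertwining} from a line $L$ to a line $L'$ is an increasing bijection from an open interval of $\wh L$ onto an open interval of $\wh{L'}$ whose graph is $G_A$-invariant for some $A$. We say that it is \emph{defined over $A$}.
\end{dfn}

Inverses and nonempty compositions of intertwinings are intertwinings.

\begin{lem}\label{rigid}
Every intertwining from a line to itself is the identity on its domain.
\end{lem}

\begin{proof}
Let $L$ be a $C$-line and $s\in L$. Call $t$ a \emph{translate} of $s$ if $t=f(s)$ for an intertwining $f$ from $L$ to itself, defined over some $A\supseteq C$ with $s\notin\dcl(A)$. Such a $t$ is not $A$-definable, as $s=f^{-1}(t)$. So it is $Cs$-definable by Lemma \ref{triv}. Hence the number $m$ of translates of $s$ that lie above $s$ is finite, and by transitivity it does not depend on $s$.

Suppose some intertwining is not the identity. Then it or its inverse moves a whole interval downwards, so some $s\in L$ has a translate $t_0<s$. Let $t_1,\dots,t_m$ be the translates above $s$, and let $f_0,\dots,f_m$ be intertwinings with $f_i(s)=t_i$, all defined over $A$. If $s'\in L\setminus\dcl(A)$ is close enough to $t_0$, then
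\[ f_0^{-1}(s'),\ f_1f_0^{-1}(s'),\ \dots,\ f_mf_0^{-1}(s') \]
are $m+1$ distinct translates of $s'$ above $s'$. This is a contradiction.
\end{proof}

For $t\in\wh L$ and $t'\in\wh{L'}$, identify $(L,t)$ with $(L',t')$ if some intertwining sends $t$ to $t'$. The class $[L,t]$ is the \emph{germ} of $L$ at $t$. Let $\W$ be the set of all germs; $G$ acts on it. By Lemma \ref{rigid}, the map $t\mapsto[L,t]$ is injective. So if $L$ is a $C$-line, then $t$ and $[L,t]$ have the same stabilizer in $G_C$.

\begin{lem}\label{germ}
Let $L$ be a $C$-line, let $B\subseteq C$, and suppose $x\ind_B C$. If $t\in\wh L$ is $Cx$-definable, then $[L,t]\in\dcl(Bx)$.
\end{lem}

\begin{proof}
Let $g\in G_{Bx}$ and write $C',L',t'$ for $gC,gL,gt$. We must show that $[L,t]=[L',t']$.

Assume first that $x\ind_B CC'$. Write $t=t(C,x)$, so that $t'=t(C',x)$. Let $y,z\in\tp(x/CC')$. Then $C\equiv_yC'$ and $C\equiv_zC'$, so $C\equiv_{yz}C'$ by Lemma \ref{bin}. Therefore
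\[ t(C,y)<t(C,z)\iff t(C',y)<t(C',z). \]
So $t(C,y)\mapsto t(C',y)$ is an order isomorphism between the $G_{CC'}$-orbits of $t$ and $t'$. By independence, neither $t$ nor $t'$ is $CC'$-definable. By Lemma \ref{gaps} the two orbits are dense in open intervals, and the isomorphism extends to an intertwining that sends $t$ to $t'$.

In general, choose $h\in G_{Bx}$ with $hC\ind_{Bx}CC'$. By transitivity, $x\ind_B(C,hC)$ and $x\ind_B(C',hC)$. The first case, applied twice, gives $[L,t]=[hL,ht]=[L',t']$.
\end{proof}

\begin{thm}\label{coord}
\leavevmode
\begin{enumerate}
\item If $x\notin\dcl(B)$, there is $u\in\dcl(Bx)$ with $\rk(u/B)=1$.
\item Any $x$ and $y$ are independent over $\dcl(x)\cap\dcl(y)$.
\item If $I$ is primitive, then $I$ is a single type of rank one.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\rk(x/B)=n+1$, and take $C\supseteq B$ and $e$ as in Fact \ref{rank}(4). Then
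\[ n+1\ge\rk(x/C)=\rk(e/C)+\rk(x/Ce)\ge1+n, \]
so $x\ind_BC$ and $\rk(e/C)=1$. Make $L=\tp(e/C)$ into a line and put $u=[L,e]$. By Lemma \ref{germ}, $u\in\dcl(Bx)$, so $u\ind_BC$. As $u$ and $e$ are interdefinable over $C$, we get $\rk(u/B)=\rk(u/C)=1$.

(2) Let $B$ be an imaginary whose stabilizer is generated by $G_x$ and $G_y$. Then $\dcl(B)=\dcl(x)\cap\dcl(y)$. Choose $C$ of maximal rank such that $B\subseteq C\subseteq x$ and $C\ind_By$. We claim that $x\in\dcl(C)$.

If not, (1) gives $u\in\dcl(x)$ of rank one over $C$. By maximality, $u\in\dcl(Cy)$. Make $L=\tp(u/C)$ into a line. The germ $[L,u]$ is fixed by $G_x$, and also by $G_y$ according to Lemma \ref{germ}. So it lies in $\dcl(B)\subseteq\dcl(C)$. Then $u\in\dcl(C)$, a contradiction.

(3) Having the same type is an equivalence relation with finitely many classes, so $I$ is a single type. For $x\in I$, take $u\in\dcl(x)$ of rank one. The map $gx\mapsto gu$ is not constant, so by primitivity it is injective. Thus $\rk(x)=1$.
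\end{proof}

Part (2) removes the independence hypothesis from Lemma \ref{germ}.

\begin{cor}\label{germ2}
If $L$ is a $C$-line and $t\in\wh L$ is $Cy$-definable, then $[L,t]\in\dcl(y)$.\qed
\end{cor}

\subsection{Gluing}

Give $\W$ the topology in which each map $\wh L\to\W$ is an open embedding. The transition maps between these charts are locally intertwinings, so they are continuous and locally increasing. There are countably many charts. We call the connected components of $\W$ \emph{axes}. Their stabilizers are open, since $G_C$ preserves the axis of any $C$-line.

\begin{thm}\label{axes}
Each axis has a linear order, isomorphic to $\R$, in which every chart is increasing. The action of $G$ respects these orders.
\end{thm}

\begin{proof}
We first show that $\W$ is Hausdorff. Suppose $[L,s]\ne[L',s']$ have no disjoint neighborhoods, where $L$ is a $C$-line and $L'$ is a $C'$-line. Let $f$ be the transition map from $\wh L$ to $\wh{L'}$. There are $t_n\to s$ with $f(t_n)\to s'$, and by continuity $s$ is not in the domain of $f$. This domain is open and $G_{CC'}$-invariant. By Lemma \ref{gaps}, $s$ is $CC'$-definable, and $f$ restricts to an intertwining from a one-sided neighborhood of $s$ onto a one-sided neighborhood of $s'$.

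Let $g\in G_{C'}$. By Corollary \ref{germ2}, $g$ fixes $[L,s]$, so some intertwining $k$ from $L$ to $gL$ sends $s$ to $gs$. Then $(gfg^{-1})\circ k\circ f^{-1}$ is an intertwining from $L'$ to itself. It maps a one-sided neighborhood of $s'$ onto one of $gs'$, on the same side. By Lemma \ref{rigid}, $gs'=s'$. So $s'$ is a $C'$-definable cut of a $C'$-line, which is impossible.

Thus an axis $O$ is a connected, Hausdorff, second countable $1$-manifold, so it is homeomorphic to $\R$ or to a circle. The stabilizer $G_O$ acts continuously on $O$, because the intervals $(v,v')$ with endpoints in a common line form a base and have open stabilizers. If $O$ were a circle, Fact \ref{ea} would give a fixed germ $[L,t]$, with $L$ a $C$-line. Since $G_C\subseteq G_O$, the cut $t$ would be $C$-definable. Hence $O$ is homeomorphic to $\R$. The charts are coherently oriented, and this gives the order.
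\end{proof}

Reversing the order of every line defines an involution of $\W$ that commutes with $G$. It maps each axis $O$ decreasingly onto an axis $O^{\mathrm{op}}$. If $O=O^{\mathrm{op}}$, the involution would have a unique fixed point on $O$. This point would be fixed by $G_O$, which we have just seen is impossible. By (E1), applied to the stabilizer of the pair $\{O,O^{\mathrm{op}}\}$, no element of $G$ sends $O$ to $O^{\mathrm{op}}$. We may therefore fix a $G$-invariant set of \emph{positive} axes that contains exactly one axis from each such pair.

\section{Coordinates on a type of rank one}\label{s:cells}

Fix a type $p$ of rank one over $B$. In this section all parameters $A$ contain $B$.

Let $<_1,\dots,<_d$ be the $B$-definable linear orders on $p$ whose lines lie in positive axes. Every $B$-definable linear order on $p$ is one of these or the reverse of one. For $x\in p$, put
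\[ w_j(x)=[(p,<_j),x],\qquad w(x)=(w_1(x),\dots,w_d(x)). \]
We call the $w_j(x)$ the \emph{coordinates} of $x$. They are distinct: if $w_i(x)=w_j(x)$, then $w_i=w_j$ by equivariance, and so $i=j$.

Let $\Lambda_j\subseteq\W$ be the image of the completion of $(p,<_j)$. By Lemma \ref{gaps}, two of the $\Lambda_j$ are either equal or disjoint. We identify the distinct ones, in an order-preserving way, with disjoint open intervals of $\R$. Thus $w(x)\in\R^d$.

\begin{lem}\label{basic}
Let $x\in p\setminus\dcl(A)$, let $r=\tp(x/A)$, and let $y_1,\dots,y_m\in p$.
\begin{enumerate}
\item The only $A$-definable equivalence relations on $r$ are the two trivial ones.
\item If no $y_i$ equals $x$, then $x\notin\dcl(Ay_1\dots y_m)$.
\item Each $A$-definable linear order on $r$ is the restriction of some $<_j$ or of its reverse. For $i\ne j$, the orders $<_i$ and $<_j$ are neither equal nor opposite on $r$.
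\item A point of $\Lambda_j$ that is definable over $Ay_1\dots y_m$ is either $A$-definable or a coordinate of some $y_i$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $e$ be the class of $x$. By exchange, either $e\in\dcl(A)$ or $x\in\dcl(Ae)$. As $G_{Ae}$ is transitive on the class, the class is either $r$ or $\{x\}$.

(2) Suppose $x\in\dcl(Ay_1\dots y_m)$. Repeated use of Lemma \ref{triv} on the line $(p,<_1)$ gives $x\in\dcl(By_i)$ for some $i$. By exchange, the relation $x\in\dcl(By)$ is an equivalence relation on $p$. Its classes are finite, so by (1) it is equality.

(3) Let $\prec$ be an $A$-definable linear order on $r$, and let $O$ be the axis of $\gamma=[(r,\prec),x]$. By Corollary \ref{germ2}, $\gamma\in\dcl(x)$. So $O\in\dcl(A)\cap\dcl(x)$, and since $x\notin\dcl(A)$, exchange gives $O\in\dcl(B)$. Hence $gx\mapsto g\gamma$, for $g\in G_B$, is a map from $p$ to $O$. It is strictly increasing on $(r,\prec)$, so it is injective by (1). Pulling back the order of $O$ gives a $B$-definable linear order on $p$ that extends $\prec$.

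By Lemma \ref{gaps}, $r$ is dense in an interval of each line $(p,<_j)$. If $<_i$ and $<_j$ agree on $r$, the identity map of $r$ extends to an intertwining, so $w_i(x)=w_j(x)$ and $i=j$. If they are opposite on $r$, then $w_i(x)$ is the reverse of $w_j(x)$. This is impossible, because both lie on positive axes.

(4) By Lemma \ref{triv} it is enough to consider a point $t\in\Lambda_j$ definable over $By$, with $y\in p$. The map $gy\mapsto gt$, for $g\in G_B$, is not constant, so it is injective. Its image is dense in $\Lambda_j$. It therefore induces a $B$-definable order on $p$ and extends to an intertwining from that line onto $\Lambda_j$. So the order is some $<_k$, and $t=w_k(y)$.
\end{proof}

We will repeatedly \emph{trap} an element. Given $x\in p$ and $\varepsilon>0$, there is a finite $E\subseteq p\setminus\{x\}$ such that every $x'\equiv_{BE}x$ has each coordinate within $\varepsilon$ of the corresponding coordinate of $x$. This holds because $w_j(p)$ is dense in $\Lambda_j$. By Lemma \ref{basic}(2), if $x\notin\dcl(A)$ then $x\notin\dcl(AE)$.

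\subsection{Cells}

\begin{dfn}
For $x\in p\setminus\dcl(A)$, let $\cell(x/A)$ be the set of $\xi\in\Lambda_1\times\dots\times\Lambda_d$ such that each $\xi_j$ lies in the $A$-gap of $w_j(x)$, and $\xi_1,\dots,\xi_d$ are in the same relative order as $w_1(x),\dots,w_d(x)$.
\end{dfn}

A cell is an open convex subset of $\R^d$. We say that $z\in p$ \emph{lies in} the cell if $w(z)$ does. In that case $z\notin\dcl(A)$.

\begin{lem}\label{dense}
The image of $\tp(x/A)$ under $w$ is dense in $\cell(x/A)$.
\end{lem}

\begin{proof}
Any two points of a connected open set are joined inside it by segments parallel to the coordinate directions. So it suffices to show that $w(\tp(x/A))$ approximates each $\xi\in\cell(x/A)$ that differs from $w(x)$ in a single coordinate $j$. By symmetry, assume $\xi_j>w_j(x)$. The interval $J=[w_j(x),\xi_j]$ contains no $A$-definable point and no other coordinate of $x$. Let $\varepsilon>0$ be smaller than the distance from $J$ to those other coordinates, and let $E$ trap $x$ within $\varepsilon$.

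For $i\ne j$, the orders $<_i$ and $<_j$ are neither equal nor opposite on $\tp(x/BE)$. By transitivity, this type contains elements $c_i^-$ and $c_i^+$ with
\[ c_i^-<_jx,\qquad c_i^+<_jx,\qquad c_i^-<_ix<_ic_i^+. \]
No coordinate of any $c_i^\pm$ lies in $J$. Let $A'$ be $A$ together with all the $c_i^\pm$. By Lemma \ref{basic}(4), $J$ lies in one $A'$-gap. By Lemma \ref{gaps} there is $x'\equiv_{A'}x$ with $w_j(x')$ within $\varepsilon$ of $\xi_j$. For $i\neq j$ we have $c_i^-<_ix'<_ic_i^+$, so $w_i(x')$ is within $\varepsilon$ of $\xi_i$.
\end{proof}

\subsection{Close pairs}

\begin{dfn}
Let $\tau$ be the type over $B$ of a pair of distinct elements of $p$. We call $\tau$, and the pairs realizing it, \emph{close} if every infinite type contained in $p$, over any $A$, contains a pair realizing $\tau$.
\end{dfn}

The reverse of a close pair is close. We need four further properties.
\begin{itemize}
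\item[(C1)] Close pairs exist. Each of them lies in a type, over some $S\supseteq B$, in which all pairs of distinct elements are close.
\item[(C2)] If $\tau$ is close and $x\in p\setminus\dcl(A)$, there is $x'\equiv_Ax$ with $\tau(x,x')$. We may take $w(x')$ arbitrarily near $w(x)$.
\item[(C3)] Any two elements of a type $r\subseteq p$ over $A$ are joined by a path of close pairs inside $r$.
\item[(C4)] If $(x,x')$ is close and $i\ne j$, then $w_i(x)<w_j(x')$ if and only if $w_i(x)<w_j(x)$.
\end{itemize}

To prove (C1), fix $x\in p$. For each of the finitely many types $\sigma$ of distinct pairs that are not close, choose $A_\sigma$ such that $\tp(x/A_\sigma)$ is infinite and contains no pair of type $\sigma$. We may take the $A_\sigma$ to be independent over $Bx$. Then $x$ is not definable over their union $S$, and all pairs of distinct elements of $\tp(x/S)$ are close. This type realizes every close type, so a $G_B$-conjugate of it contains any given close pair.

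Property (C2) follows from the definition by transitivity and trapping, and it implies (C4). Property (C3) follows from (C2) and Lemma \ref{basic}(1).

\begin{lem}\label{conn}
Any two elements of $p$ that lie in the same cell over $A$ are joined by a path of close pairs whose vertices all lie in that cell.
\end{lem}

\begin{proof}
Let the elements be $x$ and $x'$. By (C3) and Lemma \ref{dense}, we may replace $x'$ by a conjugate over $A$ with $w(x')$ near $w(x)$. So we may assume that there are pairwise disjoint open intervals $J_j$, each containing $w_j(x)$ and $w_j(x')$, with $\prod_jJ_j\subseteq\cell(x/A)$. By (C3) there is a path of close pairs $x=z_0,z_1,\dots,z_m=x'$ in $p$. We will deform it into $\prod_j J_j$.

Put $\xi^0=w(x)$ and $\xi^m=w(x')$. Let $\mathcal C$ be the set of tuples $(\xi^1,\dots,\xi^{m-1})$ of points of $\prod_j\Lambda_j$ such that, for each $i<m$, the $2d$ coordinates of $(\xi^i,\xi^{i+1})$ are in the same relative order as those of $(w(z_i),w(z_{i+1}))$. The latter coordinates are distinct by Lemma \ref{basic}(2), so $\mathcal C$ is open and convex.

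Consider all paths $x=y_0,\dots,y_m=x'$ with $y_iy_{i+1}\equiv_Bz_iz_{i+1}$ for each $i$. Each gives a point $(w(y_1),\dots,w(y_{m-1}))$ of $\mathcal C$. By Lemma \ref{basic}(4), the slice of $\mathcal C$ through this point in which only $\xi^i$ varies is $\cell(y_i/By_{i-1}y_{i+1})$. By Lemma \ref{dense}, replacing $y_i$ by its conjugates over $By_{i-1}y_{i+1}$ gives a dense subset of that slice. Any two points of $\mathcal C$ are joined by finitely many moves within slices, so these paths give a dense subset of $\mathcal C$.

Finally, take increasing bijections $h_j:\Lambda_j\to J_j$ that fix $w_j(x)$ and $w_j(x')$, and put $\xi^i_j=h_j(w_j(z_i))$. By (C4), this defines a point of $\mathcal C$. A path that approximates it well enough has all its vertices in $\prod_jJ_j$.
\end{proof}

\section{Characterizing NIP}\label{s:nip}

We begin with a statement about a single NIP relation. No assumption is made on the other relations of $I$.

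\begin{prop}\label{key}
Let $p$ be a type of rank one over $B$, and let $\varphi(x;y)$ be a $B$-definable NIP relation between $p$ and a sort of $I^{\mathrm{eq}}$. For every $b$, the truth value of $\varphi(x;b)$ is constant on each cell over $Bb$.
\end{prop}

\begin{proof}
Say that $b'$ \emph{separates} a pair if $\varphi(\cdot\,;b')$ holds for exactly one of its members. Suppose that $b$ separates $x$ and $x'$, which lie in the same cell over $Bb$. By Lemma \ref{conn}, we may assume that $(x,x')$ has a close type $\tau_0$.

By (C2), choose $c\equiv_{Bx'}x$ with $\tau_0(c,x)$ and $c'\equiv_{Bx}x'$ with $\tau_0(x',c')$. Take $w(c)$ so near $w(x)$, and $w(c')$ so near $w(x')$, that for each $j$ the open interval $J_j$ between $w_j(c)$ and $w_j(c')$ contains no $Bb$-definable point. We also have $\tau_0(c,x')$ and $\tau_0(x,c')$. So by Lemma \ref{bin}, $x$ and $x'$ have the same type $q$ over $C=Bcc'$. Note that $w_j(q)\subseteq J_j$. Put $P=\tp(b/C)$.

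\begin{clm}\label{nocut}
Let $D\supseteq C$, let $q'\subseteq q$ be an infinite type over $D$, and let $b'\in P$. No $D$-definable linear order on $q'$ has a $Db'$-definable cut. In particular, $q'\cap\dcl(Db')=\emptyset$.
\end{clm}

\begin{proof}
By Lemma \ref{basic}(3) we may assume that the order is some $<_j$. The germ at such a cut would lie in $J_j$, and it would be in $\dcl(b')$ by Corollary \ref{germ2}. But $J_j$ is $C$-definable and $b'\equiv_Cb$, so $J_j$ has no $Bb'$-definable point.
\end{proof}

Our aim is to produce such a cut. Define a \emph{fence of length $k$} to consist of an element $b'\in P$ and close pairs $(z_1,z_1'),\dots,(z_k,z_k')$ from $q$ such that:
\begin{itemize}
\item $b'$ separates each pair;
\item the two members of each pair have the same type over $C$ together with all the other pairs.
\end{itemize}
The element $b$ and the pair $(x,x')$ form a fence of length $1$.

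\begin{clm}
The length of a fence is at most the VC-dimension of $\varphi$.
\end{clm}

\begin{proof}
The $2k$ points of a fence are distinct. For $i=1,\dots,k$ in turn, use (C2) and Lemma \ref{basic}(2) to choose $z_i''$ with $z_i'z_i''\equiv_Bz_iz_i'$, and with the same type as $z_i'$ over $C$ and all the other points chosen so far. For $i\ne l$, all pairs formed by a point of index $i$ and a point of index $l$ then have the same type.

Let $S\subseteq\{1,\dots,k\}$. By Lemma \ref{bin}, replacing $(z_i,z_i')$ by $(z_i',z_i'')$ for all $i\in S$ does not change the type of the $2k$ points over $C$. So there is $b_S\in P$ such that $\varphi(z_i';b_S)$ agrees with $\varphi(z_i;b')$ for $i\in S$, and with $\varphi(z_i';b')$ for $i\notin S$. Thus $\{z_1',\dots,z_k'\}$ is shattered.
\end{proof}

Fix a fence of maximal length $k$, with parameter $b^*$. Let $D_0$ consist of $C$ and the first $k-1$ pairs. Put $q_0=\tp(z_k/D_0)$ and $P_0=\tp(b^*/D_0)$. Call $(y_1,y_2,y_3,y_4)$ a \emph{$\tau$-chain} if $\tau(y_i,y_l)$ holds whenever $i<l$.

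\begin{clm}\label{alt}
If $\tau$ is close and $(y_1,\dots,y_4)$ is a $\tau$-chain in $q_0$, then no $b'\in P_0$ separates both $(y_1,y_2)$ and $(y_3,y_4)$.
\end{clm}

\begin{proof}
Suppose some $b'\in P_0$ does. It also separates the first $k-1$ pairs of our fence. Each of those pairs has equal types over each $y_i$, because $y_i\equiv_{D_0}z_k$. The points $y_1,y_2$ have equal types over $D_0$, over $y_3$ and over $y_4$, and symmetrically for $y_3,y_4$. By Lemma \ref{bin} we obtain a fence of length $k+1$.
\end{proof}

Call $(D,q',P')$ \emph{admissible} if $D\supseteq D_0$, the sets $q'\subseteq q_0$ and $P'\subseteq P_0$ are types over $D$, and the members of $P'$ separate some pair from $q'$. The triple $(D_0,q_0,P_0)$ is admissible. The \emph{patterns} of an admissible triple are the values of
\[ \bigl(\tp(yy'/B),\ \varphi(y;b'),\ \varphi(y';b')\bigr)\qquad(y\ne y'\in q',\ b'\in P'), \]
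where the last two entries are truth values. There are finitely many possible patterns. Fix an admissible triple $(D,q',P')$ whose set of patterns is minimal under inclusion. Minimality has the following consequence.
\begin{itemize}
\item[$(*)$] Suppose that $D'\supseteq D$, that $y\equiv_{D'}y'$ are in $q'$, and that $b'\in P'$ separates them. Then $(D',\tp(y/D'),\tp(b'/D'))$ has the same patterns as $(D,q',P')$.
\end{itemize}

By (C3), some $b'\in P'$ separates a close pair $(y,y')$ from $q'$. Take $S$ for this pair as in (C1). By Lemma \ref{bin} we can apply $(*)$ with $D'=DS$. It follows that \emph{all pairs of distinct elements of $q'$ are close}.

\begin{clm}\label{cross}
There is no $\tau$ for which both $(\tau,\mathrm{true},\mathrm{false})$ and $(\tau,\mathrm{false},\mathrm{true})$ are patterns of $(D,q',P')$.
\end{clm}

\begin{proof}
Suppose both occur. Then $\tau$ is close. Let $y_2,y_3,b'$ realize the first pattern. By Claim \ref{nocut}, Lemma \ref{basic}(2) and (C2), we can choose
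\[ y_1\equiv_{Db'y_3}y_2\ \text{ with }\tau(y_1,y_2),\qquad y_4\equiv_{Db'y_1y_2}y_3\ \text{ with }\tau(y_3,y_4). \]
Then $(y_1,\dots,y_4)$ is a $\tau$-chain. The relation $\varphi(\cdot\,;b')$ holds of $y_1,y_2$ and fails of $y_3,y_4$. By Lemma \ref{bin}, $y_2$ and $y_3$ have the same type over $D'=Dy_1y_4$.

By $(*)$, the second pattern is realized by some $z,z'\in\tp(y_2/D')$ and $b''\equiv_{D'}b'$. Now $(y_1,z,z',y_4)$ is a $\tau$-chain on which $\varphi(\cdot\,;b'')$ takes the values true, false, true, false. This contradicts Claim \ref{alt}.
\end{proof}

By Claim \ref{cross}, the sets $\{b'\in P':\varphi(y;b')\}$, for $y\in q'$, are linearly ordered by inclusion. This defines a nontrivial $D$-definable linear quasi-order on $q'$, which is a linear order by Lemma \ref{basic}(1). For $b'\in P'$, the set $\{y\in q':\varphi(y;b')\}$ is a proper nonempty final segment. Its infimum is a $Db'$-definable cut, contradicting Claim \ref{nocut}.
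\end{proof}

\subsection{The collapse}

If $I$ is primitive, Theorem \ref{coord}(3) allows us to apply Section \ref{s:cells} with $p=I$ and $B=\emptyset$. We use the resulting coordinates $w_1,\dots,w_d$ in the next lemma.

\begin{lem}\label{collapse}
Let $I$ be primitive, and let $(a_i:i\in I)$ be an $I$-indexed indiscernible in a model of an NIP theory. The type of $(a_{i_1},\dots,a_{i_n})$ depends only on the relative order of the $nd$ real numbers $w_k(i_s)$.
\end{lem}

\begin{proof}
Fix a formula $\theta$, and let $R(\bar\imath)$ mean that $\theta(a_{\bar\imath})$ holds. Then $R$ is $G$-invariant, hence $\emptyset$-definable in $I$. It is NIP for every partition of its variables, because $\theta$ is.

Let $\bar\imath$ and $\bar\jmath$ have their coordinates in the same relative order. We may assume that each tuple has distinct entries, so that its $nd$ coordinates are distinct by Lemma \ref{basic}(2). Choose pairwise disjoint open intervals $U_{k,s}\subseteq\Lambda_k$ with $w_k(i_s)\in U_{k,s}$.

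We find $\bar\jmath\,'\equiv\bar\jmath$ with $w_k(j_s')\in U_{k,s}$ for all $k,s$, one entry at a time. Given $j_1',\dots,j_{s-1}'$, take $j^*$ with $j_1'\dots j_{s-1}'j^*\equiv j_1\dots j_s$. By Lemma \ref{basic}(4), $w(i_s)\in\cell(j^*/j_1'\dots j_{s-1}')$. So Lemma \ref{dense} provides $j_s'$.

Now replace $i_1,\dots,i_n$ by $j_1',\dots,j_n'$, one at a time. At each step, the old and the new entry lie in the same cell over the remaining entries, again by Lemma \ref{basic}(4). By Proposition \ref{key}, the value of $R$ does not change. Hence $R(\bar\imath)\Leftrightarrow R(\bar\jmath\,')\Leftrightarrow R(\bar\jmath)$.
\end{proof}

\begin{thm}\label{exact}
Let $I$ be a primitive binary Ramsey structure and $T$ a theory.
\begin{enumerate}
\item If $T$ has NIP, every $I$-indexed indiscernible in a model of $T$ is $I_F$-indiscernible.
\item If $T$ is unstable, one of these indiscernibles traces every relation of $I_F$.
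\item If $I$ has the independence property, the converse of (1) holds.
\end{enumerate}
\end{thm}

\begin{proof}
Each relation $w_k(x)<w_l(y)$ is $\emptyset$-definable and Ferrers, so (1) follows from Lemma \ref{collapse}. Part (2) is contained in Lemma \ref{trace}.

For (3), let $T$ have the independence property. By Lemma \ref{trace}, some $I$-indexed indiscernible traces all $\emptyset$-definable binary relations. If it were $I_F$-indiscernible, all these relations would be Boolean combinations of Ferrers relations. Ferrers relations are NIP, so $I$ would have NIP by quantifier elimination.
\end{proof}

\begin{thm}[NIP Characterization Theorem]\label{main}
For a binary Ramsey structure $I$, the following are equivalent.
\begin{enumerate}
\item A theory $T$ has NIP if and only if every $I$-indexed indiscernible in a model of $T$ is an indiscernible sequence.
\item $I$ is primitive, its only $\emptyset$-definable linear orders are $<$ and $>$, and its increasing pairs realize more than one type.
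\end{enumerate}
\end{thm}

\begin{proof}
Assume (2). Then $d=1$, and $<_1$ is $<$ or $>$. By Lemma \ref{collapse}, every $I$-indexed indiscernible in an NIP theory is an indiscernible sequence. If $T$ has the independence property, Lemma \ref{trace} gives an $I$-indexed indiscernible that distinguishes two types of increasing pairs. So (1) holds.

Assume that (2) fails. If all increasing pairs have the same type, then every $I$-indexed indiscernible in every theory is an indiscernible sequence, and (1) fails.

Otherwise $I$ has a $\emptyset$-definable relation $R$ that is either a nontrivial equivalence relation or a linear order other than $<$ and $>$. In both cases $R$ holds of some increasing pairs and fails of others. In both cases $R$ is also a Boolean combination of $\emptyset$-definable Ferrers relations; for an equivalence relation, order its classes by (E2). By Lemma \ref{trace}, $R$ is traced by an $I$-indexed indiscernible in the NIP theory of $(\Q,<)$. This is not an indiscernible sequence, so (1) fails.
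\end{proof}

\begin{cor}\label{graphs}
Let $J$ be an infinite ordered graph whose age is a Ramsey class. The collapse of $J$-indexed indiscernibles to indiscernible sequences characterizes NIP if and only if $J$ has the following induced subgraphs:
\begin{enumerate}
\item a path on three vertices, in any order;
\item the complement of such a path, in any order;
\item three vertices $x<y<z$ such that $xy$ and $yz$ are edges and $xz$ is not, or such that $xz$ is an edge and $xy$ and $yz$ are not.
\end{enumerate}
\end{cor}

\begin{proof}
Pass to the Fra\"{\i}ss\'e limit. Conditions (1) and (2) say that edges and non-edges both occur, and that neither adjacency nor non-adjacency, together with equality, is an equivalence relation. Up to reversal, the only candidate for a further linear order follows $<$ on edges and $>$ on non-edges. Condition (3) says that this candidate has a $3$-cycle.
\end{proof}

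For example, the conditions hold for the Ramsey class of ordered $K_n$-free graphs, $n\geq 3$ \cite{NR}.

\subsection{The dividing line}

We now drop primitivity.

\begin{lem}\label{ferrers}
If $I$ has NIP, every $\emptyset$-definable binary relation on $I$ is a Boolean combination of $\emptyset$-definable Ferrers relations.
\end{lem}

\begin{proof}
There are finitely many $2$-types. So it suffices to show that two pairs $(x,y)$ and $(x',y')$ that satisfy the same $\emptyset$-definable Ferrers relations have the same type. The relations $X\times I$ and $I\times X$ are Ferrers, so $x\equiv x'$ and $y\equiv y'$. We may assume that $y'=y$ and that $x'=gx$ with $g\in G$.

Order the axes invariantly by (E2). With Theorem \ref{axes}, this gives a $G$-invariant linear order on $\W$ that extends the order of each axis. For germs $\gamma\in\dcl(x)$ and $\delta\in\dcl(y)$, the relation $\{(hx,ky):h,k\in G,\ h\gamma<k\delta\}$ is $\emptyset$-definable and Ferrers, and likewise with $>$. Therefore
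\begin{itemize}
\item[$(\dagger)$] for all such $\gamma$ and $\delta$, the germs $\gamma$ and $g\gamma$ compare with $\delta$ in the same way.
\end{itemize}
This remains true if $g$ is multiplied on the left by an element of $G_y$.

By Theorem \ref{coord}(1) there are $u_1,\dots,u_n\in\dcl(x)$, each of rank one over the preceding ones, with $x\in\dcl(u_1\dots u_n)$. We show by induction on $i$ that, after such a multiplication, $g$ fixes $u_1,\dots,u_i$. The case $i=n$ gives $x'\equiv_yx$.

Suppose that $g$ fixes $B=u_1\dots u_{i-1}$. Put $u=u_i$, and use the coordinates of $p=\tp(u/B)$. Each $w_j(u)$ is in $\dcl(x)$, and $w_j(gu)=gw_j(u)$. By Corollary \ref{germ2}, each $By$-definable point of $\Lambda_j$ is a germ in $\dcl(y)$. If $u\in\dcl(By)$, then $w_1(u)$ is such a point, and $(\dagger)$ gives $gu=u$. Otherwise $(\dagger)$ shows that $gu$ lies in $\cell(u/By)$. Since $I$ has NIP, Proposition \ref{key} applies to the relation $\tp(uy/B)$ and gives $gu\equiv_{By}u$. This completes the induction.
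\end{proof}

\begin{thm}\label{dich}
Let $I$ be a binary Ramsey structure. If $I$ has NIP, then $T$ collapses $I$ if and only if $T$ is stable. If $I$ has the independence property, then $T$ collapses $I$ if and only if $T$ has NIP.
\end{thm}

\begin{proof}
The structure $I$ has quantifier elimination and finitely many $n$-types for each $n$. So $T$ fails to collapse $I$ exactly when some $I$-indexed indiscernible in a model of $T$ traces all $\emptyset$-definable relations of $I$. For this it is enough to trace the binary ones.

Such an indiscernible traces $<$, so $T$ is then unstable. It also transfers the independence property from $I$ to $T$. Conversely, such an indiscernible exists whenever $T$ has the independence property, by Lemma \ref{trace}. It also exists whenever $T$ is unstable and $I$ has NIP, by Lemmas \ref{trace} and \ref{ferrers}.
\end{proof}

In the terminology of \cite{Wa}, $I$ is trace equivalent to $(\Q,<)$ in the first case and to the random graph in the second.

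\begin{rmk}
Neither standing hypothesis can be omitted from Theorem \ref{exact}. In each example below, the identity map is an indiscernible in an NIP theory and is not an indiscernible sequence.

The generic convexly ordered binary branching $C$-relation is a primitive Ramsey structure in a ternary language \cite{Bo}. It has NIP, and all its $\emptyset$-definable binary relations are defined by the order.

The dense local order with an independent generic linear order is binary, homogeneous and NIP, and it satisfies condition (2) of Theorem \ref{main}. It is not Ramsey. So the Ramsey property cannot be omitted from Theorem \ref{main} either.
\end{rmk}

\begin{rmk}
Theorems \ref{main} and \ref{dich} cover all binary Ramsey structures, but we have identified the exact reduct only for the primitive ones. We do not know whether Theorem \ref{exact}(1) holds without primitivity. Entries of a tuple can then share imaginaries, and cannot always be moved one at a time as in Lemma \ref{collapse}. We also do not settle Simon's question or Walsberg's conjecture for structures that are not Ramsey.
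\end{rmk}

\end{document}
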